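# A short proof of Pinch's conjecture on $a$-convexity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $D(a)$ be the smallest set that contains $0$ and $1$ and is closed under $(x,y)\mapsto ax+(1-a)y$. Pinch conjectured in 1985, and Campbell proved in 2026, that if $a$ is a totally real algebraic integer and $D(a)$ has no limit points, then every other conjugate of $a$ lies in $(0,1)$. We prove this from the definitions in less than a page, using one identity and one explicit recursion. In a separate section we use the same method to determine all complex $a$ for which $D(a)$ has no limit points.

## 1. Introduction

Let $a\in\mathbb C$. A set $S\subseteq\mathbb C$ is *$a$-convex* if $ax+(1-a)y\in S$ for all $x,y\in S$. The *$a$-convex hull* of a set is the smallest $a$-convex set containing it, and $D(a)$ denotes the $a$-convex hull of $\{0,1\}$. If $a$ is real, then $D(a)\subseteq\mathbb R$. Following Pinch [3], we call $a$ *sparse* if $D(a)$ has no limit points. Recall that a set has no limit points exactly when all its bounded subsets are finite.

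**Theorem 1.** *Let $a$ be a sparse real algebraic number. Then every real conjugate $a^*\ne a$ of $a$ lies in $(0,1)$. In particular, if $a$ is a sparse totally real algebraic integer, then every conjugate of $a$ other than $a$ lies in $(0,1)$.*

The last sentence is Pinch's conjecture.

### Previous results

Pinch [3] proved that a totally real algebraic integer $a\notin(0,1)$ whose other conjugates lie in $(0,1)$ is sparse. He proved the converse for quadratic $a$. Fenner, Green and Homer [2] extended the sufficient condition to complex $a$, introducing *strong PV numbers*. They also showed that every sparse complex number is an algebraic integer.

Campbell [1] proved Pinch's conjecture, and his is the only earlier proof that I know. It constructs a polynomial $Q\in\mathbb Z[X]$ with $Q(a)\in D(a)\cap(0,1)$, using:

- Ferguson's theorem on the common zeros of the integer polynomials of norm less than $1$ on a compact set of transfinite diameter less than $1$;
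- the equality of the transfinite diameter and the Chebyshev constant, with an estimate for $[0,1]\cup\{a\}$;
- a positivity theorem for Bernstein coefficients;
- Pinch's description of $D(a)$ by integer polynomials, and his criterion for non-sparseness.

### What is new

The main contribution is the proof of Theorem 1 in Section 2. It uses none of the results listed above, and it involves no polynomial approximation. Its only input from algebra is that a conjugate $a^*$ of $a$ defines an embedding of the field $\mathbb Q(a)$. We write down a bounded sequence in an affine copy of $D(a)$. Its terms are distinct because their conjugates increase.

The method also gives a complete classification. This is proved in Section 3 and is not needed for Theorem 1.

**Theorem 2.** *A complex number $a$ is sparse if and only if it is an algebraic integer all of whose conjugates, other than $a$ and $\bar a$, lie in $(0,1)$.*

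Sufficiency and integrality are known [2, 3], and Campbell's argument adapts readily to all real algebraic integers. To my knowledge, the necessity of the condition on the conjugates is new for non-real $a$.

### Sources of the ideas

Our recursion is a rescaled form of Rényi's $\beta$-transformation $y\mapsto\beta y-\lfloor\beta y\rfloor$ [4]. The idea that an expanding conjugate forces an infinite orbit comes from Schmidt's work on periodic $\beta$-expansions [5]. I claim no novelty for the arithmetic progressions in the lemma below, which can also be read off from [3, Corollary 4.1]. No result from these papers is assumed.

## 2. Proof of Pinch's conjecture

**Lemma.** *If $a\neq0,1$ is sparse, then every finite set of integers lies in an $a$-convex set without limit points.*

*Proof.* Put $D=D(a)$ and $t=a(1-a)\ne0$. Since $0\in D$, we have $aD\subseteq D$ and $(1-a)D\subseteq D$. Hence, for $u,v\in D$,
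$$
t(u+v)=a\cdot(1-a)u+(1-a)\cdot av\in D .
$$
By induction on $j\ge 0$, it follows that $t^jk\in D$ for all integers $k$ with $0\le k\le 2^j$. So the set $t^{-j-1}D-2^j$ contains every integer in $[-2^j,2^j]$. This set is the image of $D$ under an invertible affine map, so it is $a$-convex and has no limit points. ∎

*Proof of Theorem 1.* Suppose that $a^*\ne a$ is a real conjugate outside $(0,1)$. Both $a$ and $a^*$ are irrational, so $a^*>1$ or $a^*<0$. Since $D(1-a)=D(a)$, we may replace $(a,a^*)$ by $(1-a,1-a^*)$ if necessary and assume that $a^*>1$.

Let $x\mapsto x^*$ be the embedding $\mathbb Q(a)\to\mathbb R$ that sends $a$ to $a^*$, and put $r=a/(a-1)$. Then $r^*\neq r$ because $a^*\ne a$. We can therefore choose an integer $x_0$, positive or negative, with
$$
(a^*-1)(r^*-r)\,x_0>|a|.
$$
For $n\ge0$ define
$$
k_n=\lfloor rx_n\rfloor,\qquad x_{n+1}=ax_n+(1-a)k_n=(a-1)(rx_n-k_n). \tag{1}
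$$

*The sequence $(x_n)$ takes finitely many values.* For $n\ge1$, the last expression in (1) shows that $|x_n|<|a-1|$. Hence $|rx_n|<|a|$, and
$$
-|a|-1<k_n<|a|\qquad(n\ge1). \tag{2}
$$
So $\{x_0,k_0,k_1,k_2,\dots\}$ is a finite set of integers. By the Lemma, it lies in an $a$-convex set $S$ without limit points. By (1) and induction, every $x_n$ lies in $S$. The sequence is bounded, so it takes finitely many values.

*The sequence $(x_n)$ takes infinitely many values.* Apply the embedding to (1). Since $x_0$ and $k_0$ are integers and $k_0\le rx_0$,
$$
x_1^*=(a^*-1)(r^*x_0-k_0)\ge(a^*-1)(r^*-r)\,x_0>|a|.
$$
If $n\ge1$ and $x_n^*>|a|$, then $x_n^*>k_n$ by (2), and so
$$
x_{n+1}^*=x_n^*+(a^*-1)(x_n^*-k_n)>x_n^* .
$$
By induction $x_1^*<x_2^*<x_3^*<\cdots$. Thus $x_1,x_2,x_3,\dots$ are distinct, a contradiction. ∎

**Example.** For $a=-\sqrt2$ and $a^*=\sqrt2$ we may take $x_0=2$. The next terms are
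$$
1-\sqrt2,\quad 1-2\sqrt2,\quad 2-3\sqrt2,\quad 4-4\sqrt2,\quad\dots
$$
They stay in $(-1-\sqrt2,\,0]$, while their conjugates increase.

**Remark.** Nothing changes if "sparse" is taken to mean only that every point of $D=D(a)$ is isolated. Indeed, let $a\ne0,1$. We have $1-D=D$, so the identity in the Lemma gives $t+t(u-v)\in D$ for all $u,v\in D$. If $D$ has a limit point anywhere, then $u-v$ can be nonzero and arbitrarily small, so the point $t\in D$ is not isolated.

## 3. All complex parameters

We now prove Theorem 2. For $a\in\{0,1\}$ we have $D(a)=\{0,1\}$ and the theorem holds. Assume from now on that $a\ne0,1$.

### Sufficiency

We include the standard argument (compare [2, 3]). Let $a$ satisfy the stated condition, and let $\sigma:\mathbb Q(a)\to\mathbb C$ be an embedding. If $\sigma(a)\in\{a,\bar a\}$, then $\sigma$ preserves absolute values. Otherwise $\sigma(a)\in(0,1)$. The set $\{x\in\mathbb Z[a]:\sigma(x)\in[0,1]\}$ is then $a$-convex and contains $0$ and $1$, so it contains $D(a)$.

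Hence the elements of a bounded subset of $D(a)\subseteq\mathbb Z[a]$ are algebraic integers of bounded degree with uniformly bounded conjugates. Their minimal polynomials have bounded integer coefficients, so there are finitely many of them.

### Necessity

Let $a$ be sparse.

**Step 1. Every finite subset of $\mathbb Z[a]$ lies in an $a$-convex set without limit points.**

Let $H$ be the union of the $a$-convex hulls of all finite sets $F\subset\mathbb Z$. Translating $F$ shows that $H+\mathbb Z\subseteq H$, and adjoining $0$ to $F$ shows that $aH\subseteq H$. Since $0\in H$, Horner's rule gives $\mathbb Z[a]\subseteq H$. Any finite subset of $H$ lies in the hull of a single finite set $F\subset\mathbb Z$, and the Lemma applies to $F$.

**Notation.** Put $g(X)=X-a$ if $a$ is real, and $g(X)=(X-a)(X-\bar a)$ otherwise. Let $d=\deg g$. The field $\mathbb R[a]$, which is $\mathbb R$ or $\mathbb C$, has the real basis $(a^i)_{0\le i<d}$. For $z\in\mathbb R[a]$, let $\lfloor z\rfloor\in\mathbb Z[a]$ be obtained by rounding down the coordinates of $z$ in this basis. This function takes finitely many values on each bounded set. The difference $z-\lfloor z\rfloor$ lies in the bounded set $P$ of points with all coordinates in $[0,1)$.

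**Step 2. Let $b=a$, or $b=1-a^m$ with $m\ge1$. Then every $y_0\in\mathbb Z[a]$ has a finite orbit under $T_b(y)=by-\lfloor by\rfloor$.**

An $a$-convex set is mapped into itself by the map $x\mapsto y+a(x-y)$, for each of its points $y$. Iterating this map shows that the set is $a^m$-convex, or equivalently $(1-a^m)$-convex. So every $a$-convex set is $b$-convex.

Put $y_n=T_b^n(y_0)$ and $k_n=\lfloor by_n\rfloor$. The $y_n$ are bounded, so the $k_n$ take finitely many values. The numbers $x_n=(b-1)y_n$ satisfy
$$
x_{n+1}=bx_n+(1-b)k_n .
$$
By Step 1, some $a$-convex set without limit points contains $x_0$ and all the $k_n$. It then contains the bounded sequence $(x_n)$, which therefore takes finitely many values. Since $b\ne1$, so does $(y_n)$.

**Step 3. The number $a$ is an algebraic integer.**

By induction, $T_a^n(a^d)=f_n(a)$ for a monic polynomial $f_n\in\mathbb Z[X]$ of degree $n+d$. By Step 2, $f_n(a)=f_\ell(a)$ for some $n>\ell$. Thus $a$ is a root of the monic polynomial $f_n-f_\ell$.

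**Step 4. Every conjugate $a^*\notin\{a,\bar a\}$ lies in $(0,1)$.**

Suppose not, and let $x\mapsto x^*$ be the corresponding embedding of $\mathbb Q(a)$. Note that $a^*\ne0,1$. If $a^*$ is real and greater than $1$, put $b=a$. Otherwise $\theta=|\arg a^*|$ lies in $(0,\pi]$. The least $m\ge1$ with $m\theta>\pi/2$ satisfies $m\theta\le\pi$, so $(a^*)^m$ has negative real part, and we put $b=1-a^m$. In both cases $|b^*|>1$.

Let $M$ be the largest of the finitely many numbers $|\lfloor by\rfloor^*|$ with $y\in P$. If $y\in P\cap\mathbb Z[a]$ and $|y^*|>M/(|b^*|-1)$, then $T_b(y)\in P\cap\mathbb Z[a]$ and
$$
|T_b(y)^*|\ge|b^*|\,|y^*|-M>|y^*| .
$$
By induction, such a point $y$ has an infinite orbit.

It remains to find such a point. For a positive integer $q$, round up the coefficients of $qg$. This gives a polynomial $qg+h_q\in\mathbb Z[X]$, where $h_q$ has degree less than $d$ and coefficients in $[0,1)$. Its value at $a$ is $y=h_q(a)\in P\cap\mathbb Z[a]$, and its value at $a^*$ is
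$$
y^*=q\,g(a^*)+h_q(a^*).
$$
Since $g(a^*)\ne0$ and $h_q(a^*)$ is bounded, $|y^*|\to\infty$ as $q\to\infty$. For large $q$ the orbit of $y$ is therefore infinite, contradicting Step 2. ∎
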